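\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\Sel}{\mathsf{Select}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MSOt}{$\mathsf{MSO}_2$}
\allowdisplaybreaks

\title{Lipschitz Continuity of Dynamic Programming:\\ A Width Trichotomy and Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gima, Kumabe and Yoshida (ESA'25) proved a Lipschitz version of Courcelle's theorem: on $n$-vertex graphs of bounded treewidth, every \MSOt{} optimization problem has a $(1\pm\eps)$-approximation algorithm whose Lipschitz constant is polylogarithmic in $n$. Their work leaves open whether the constant has to depend on $n$ at all.

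We show that the boundary is pathwidth. On a minor-closed class, all \MSOt{} maximization problems have Lipschitz constants independent of $n$ if and only if the class has bounded pathwidth. In particular, one fixed formula forces the constant $\Omega(\eps^{-1}\log\log n)$ on trees. We then extend the meta-theorem from tree decompositions to general dynamic programs and determine its optimal constant. For programs of height $h$ with $p\ge 4h$ choices per step, it is $\Theta(\eps^{-1}h^{3/2}\log p)$. For programs of size $N$, it is $\eps^{-1}\log^{5/2}N$ up to a power of $\log\log N$. The lower bounds are unconditional and come from integration by parts over hierarchical random weights.
\end{abstract}

\section{Introduction}

An algorithm for a weighted optimization problem is Lipschitz continuous if a small change of the weights causes only a proportionally small change of its output. Kumabe and Yoshida~\cite{KY23}, who introduced the notion, measure the first change in $\ell_1$ and the second by an earth mover's distance. The worst ratio of the two is the \emph{Lipschitz constant} (Section~\ref{sec:lip}). Ideally it depends on the accuracy $\eps$ but not on the input size, as happens for minimum spanning trees~\cite{KY23}.

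Gima, Kumabe and Yoshida~\cite{GKY} obtained the first meta-theorem for such algorithms. Let $G$ be an $n$-vertex graph with nonnegative vertex weights, and let $\varphi(X)$ be a formula of monadic second-order logic (\MSOt). The \emph{maximization} (\emph{minimization}) \emph{problem for $\varphi$} asks for a heaviest (lightest) vertex set $X$ with $G\models\varphi(X)$. For treewidth $k$, they achieve ratio $1\pm\eps$ with Lipschitz constant
\[
O\bigl((f(k,|\varphi|)+\log\eps^{-1}+\log\log n)\,\eps^{-1}\log^2 n\bigr).
\]
Their lower bound concerns graphs of unbounded treewidth. This leaves two basic questions. When can the dependence on $n$ be removed? And how stable can dynamic programming be made in general?

We answer the first question for maximization. For a graph class $\cC$, let $\Lip_\cC(\varphi,\eps,n)$ be the infimum of all $L$ such that the maximization problem for $\varphi$ has an $L$-Lipschitz $(1-\eps)$-approximation algorithm on the graphs in $\cC$ with at most $n$ vertices. Throughout, $\eps_0=2^{-9}$.

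\begin{theorem}\label{thm:tri}
Let $\cC$ be a minor-closed class, and fix $\eps\in(0,\eps_0]$.
\begin{enumerate}
\itemsep=0pt
\item If $\cC$ has bounded pathwidth, then $\Lip_\cC(\varphi,\eps,n)=O(1)$ for every $\varphi$.
\item If $\cC$ has bounded treewidth and unbounded pathwidth, then $\Lip_\cC(\varphi,\eps,n)$ is $O(\log^{3/2}n)$ for every $\varphi$ and $\Omega(\log\log n)$ for some $\varphi$.
\item If $\cC$ has unbounded treewidth, then $\Lip_\cC(\varphi,\eps,n)\ge n^{\Omega(1)}$ for some $\varphi$.
\end{enumerate}
Parts 2 and 3 also hold for minimization.
\end{theorem}

The separation of the first two cases rests on the following two theorems.

\begin{theorem}\label{thm:pw}
For $\eps\in(0,1]$, the maximization problem for $\varphi$ on graphs of pathwidth $k$ has a $(1-\eps)$-approximation algorithm with Lipschitz constant $f(k,|\varphi|)\,\eps^{-1}\log^2(2/\eps)$, where $f$ is computable. For fixed $k$ and $\varphi$, it runs in polynomial time.
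\end{theorem}

\begin{theorem}\label{thm:tree}
There is a formula $\varphi$ such that, for $\eps\in(0,\eps_0]$, every $(1\pm\eps)$-approximation algorithm for its maximization or minimization problem has Lipschitz constant $\Omega(\eps^{-1}\log\log n)$ on trees with at most $n$ vertices.
\end{theorem}

Thus Courcelle's theorem has no Lipschitz version with a constant independent of $n$, even at treewidth one.

For the second question, we model a dynamic program by a \emph{circuit} that builds the feasible solutions using two operations: choosing among alternatives, and combining solutions of disjoint subproblems (Section~\ref{sec:circ}). Its \emph{height} is the largest number of nested choices, and its \emph{fan-in} is the largest number of alternatives in one choice. The next two theorems hold for both maximization and minimization.

\begin{theorem}\label{thm:height}
For $\eps\in(0,1]$, every circuit of height $h\ge1$ and fan-in $p\ge2$ has a linear-time $(1\pm\eps)$-approximation algorithm with Lipschitz constant $O(\eps^{-1}h^{3/2}\log p)$. Whenever $p\ge4h$ and $\eps\le\eps_0$, some such circuit requires $\Omega(\eps^{-1}h^{3/2}\log p)$.
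\end{theorem}

\begin{theorem}\label{thm:size}
For $\eps\in(0,1]$, every circuit of size $N$ has a polynomial-time $(1\pm\eps)$-approximation algorithm with Lipschitz constant $O(\eps^{-1}\log^{5/2}N)$. For $\eps\le\eps_0$, some circuit of size at most $N$ requires $\Omega(\eps^{-1}(\log N/\log\log N)^{5/2})$.
\end{theorem}

The upper bounds have the following consequences.
\begin{itemize}
\itemsep=0pt
\item For \MSOt{} on bounded treewidth and $\mathsf{MSO}_1$ on bounded clique-width, Theorem~\ref{thm:height} lowers the Lipschitz constants of~\cite{GKY} to $O(\eps^{-1}\log^{3/2}n)$.
\item Theorem~\ref{thm:size} needs no width parameter. It gives $O(\eps^{-1}\log^{5/2}n)$ for shortest and longest paths in directed acyclic graphs, weighted interval scheduling, and knapsack with polynomially bounded integer sizes.
\end{itemize}

In the \emph{max ones problem}, we seek a satisfying assignment of a 3CNF formula that maximizes the weight of the true variables. At treewidth $k$, the results of~\cite{GKY} give a Lipschitz constant of about $\eps^{-1}k\log^2n$ and rule out a dependence of $k^{o(1)}$ on $k$. We determine the joint dependence on $\eps$, $k$ and $n$ up to a power of $\log\log n$.

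\begin{theorem}\label{thm:ones}
There is a constant $C$ such that, for large $n$, for $\eps\in(0,\eps_0]$, and for $C(\log\log n)^2\le k\le n^{1/5}$, the optimal Lipschitz constant of a $(1-\eps)$-approximation algorithm for max ones with at most $n$ variables and treewidth at most $k$ is
\[
O\bigl(\eps^{-1}k\log^{3/2}n\bigr)\qquad\text{and}\qquad \Omega\bigl(\eps^{-1}k\log^{3/2}n/(\log\log n)^{5/2}\bigr).
\]
The same holds for minimization.
\end{theorem}

All lower bounds hold regardless of running time. We do not prove Theorem~\ref{thm:pw} for minimization, and we do not close the gap in part~2 of Theorem~\ref{thm:tri}.

\subsection{Technical Overview}

The algorithm of~\cite{GKY} pays for every level of a decomposition of depth $O(\log n)$. On a path decomposition, Simon's factorization theorem reduces the depth to a constant, but creates nodes with arbitrarily many children. At such a node, we sacrifice a random $\eps$-fraction of the weight to make the sequence of boundary states piecewise constant. It remains to choose a bounded number of change points. The exponential mechanism would lose a factor $\log n$ here. We instead take the leftmost point whose score exceeds a random threshold. Changing one weight changes the scores by a sequence of small variation, and this rule is stable under such changes.

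For the lower bounds, we make many nested decisions sensitive to the \emph{same} element at the \emph{same} input. We attach a random variable to each decision in a tree, and let the weight of a leaf depend on the variables of all its ancestors. An accurate algorithm must correlate each decision with its variable. Integration by parts turns this correlation into a derivative, which is a sum over the leaves below the decision. After regrouping by leaves, one application of the Lipschitz condition bounds the contribution of all ancestors of a leaf.

In Theorem~\ref{thm:tree}, each decision picks one of $2r$ children. It contributes about $(\log r)/(\eps r)$ per leaf, and $r$ levels can be stacked. In Theorem~\ref{thm:height}, a leaf reacts to a sum of $h$ signs. This sum typically has size $\sqrt h$, so each of the $h$ levels receives a $1/\sqrt h$ share of the leaf's influence. The matching algorithm propagates smoothed values through the circuit. Their derivatives form a martingale after rescaling, and its expected variation is $O(\sqrt h)$.

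\subsection{Related Work}

Kumabe and Yoshida gave Lipschitz algorithms for spanning trees, undirected shortest paths and matchings~\cite{KY23}, and for covering problems~\cite{KY25}. They also studied the average sensitivity of dynamic programming under deletions~\cite{KY22}. Polynomial sensitivity lower bounds for constraint satisfaction were proved by Fleming and Yoshida~\cite{FY}, and linear ones by Yoshida and Zhang~\cite{YZ}. Like the latter, Section~\ref{sec:lb} uses a code to keep solutions far apart. Those results do not give bounds that grow with $n$ at a fixed width.

Several of our ingredients are known. Smoothing the maximum inside a dynamic program is studied by Mensch and Blondel~\cite{MB}. Our rule for a single choice in Section~\ref{sec:dp} is the power mechanism of Epasto, Mahdian, Mirrokni and Zampetakis~\cite{EMMZ}. Their logarithmic lower bound for one soft maximum is the closest precedent for the cost of one decision in Theorem~\ref{thm:tree}. The $\sqrt h$ variation of a bounded martingale is classical~\cite{MZ}. Simon's theorem was applied to path decompositions by Boja\'nczyk and Pilipczuk~\cite{BP}, and our random cuts follow Baker's shifting idea~\cite{Baker}. Our circuits are the multilinear case of tropical circuits~\cite{Jukna}, and we balance them as in~\cite{VSBR}.

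\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and tools. Sections~\ref{sec:pw} and~\ref{sec:tree} prove Theorems~\ref{thm:pw} and~\ref{thm:tree}. Section~\ref{sec:dp} proves the upper bounds of Theorems~\ref{thm:height}--\ref{thm:ones}, and Section~\ref{sec:lb} proves their lower bounds. Section~\ref{sec:tri} derives Theorem~\ref{thm:tri}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lipschitz Continuity}\label{sec:lip}

Let $\cF$ be a nonempty family of subsets of a finite set $U$. An algorithm $\cA$ for $\cF$ maps each $w\in\mathbb R_{\ge0}^U$ to a random member of $\cF$. It is a \emph{$(1\pm\eps)$-approximation} if $|\E[w(\cA(w))]-\opt(w)|\le\eps\,\opt(w)$ for all $w$, where $\opt(w)$ is the maximum or minimum weight in $\cF$, as appropriate. Running times count operations on real numbers.

Let $w|_X$ be the vector that agrees with $w$ on $X$ and vanishes elsewhere. Define
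\[
\EM_\cA(w,w')=\min\ \E\bigl\|\,w|_X-w'|_{X'}\bigr\|_1 ,
\]
where the minimum is over couplings $(X,X')$ of $\cA(w)$ and $\cA(w')$. The algorithm is \emph{$L$-Lipschitz} if $\EM_\cA(w,w')\le L\|w-w'\|_1$ for all $w,w'$. By the triangle inequality, it suffices to check $w'=w+\delta\one_e$ for $e\in U$ and $\delta>0$. Primes will denote quantities evaluated at $w'$, and $\TV$ denotes total variation distance.

Suppose that $\cA$ draws an index $i$ with probability $\pi_i=\pi_i(w)$ and then runs an algorithm $\cA_i$ whose output has expected weight $C_i$. Coupling the indices optimally gives
\begin{equation}\label{eq:mix}
\EM_\cA(w,w')\le\sum_i\min(\pi_i,\pi_i')\,\EM_{\cA_i}(w,w')+\sum_i|\pi_i-\pi_i'|\max(C_i,C_i').
\end{equation}

The next lemma allows us to differentiate an arbitrary Lipschitz algorithm. We write $\partial_e$ for $\partial/\partial w_e$.

\begin{lemma}\label{lem:smooth}
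Let $\cA$ be an $L$-Lipschitz $(1\pm\eps)$-approximation, and let $\eta>0$. There is an algorithm $\tilde\cA$ with the following properties.
\begin{enumerate}
\itemsep=0pt
\item $|\E[w(\tilde\cA(w))]-\opt(w)|\le\eps\,\opt(w)+\eta$ for all $w\ge0$.
\item Each output probability extends to a smooth function on $\mathbb R^U$ with bounded gradient.
\item Fix $w\ge0$, and let $\phi\colon\cF\to\mathbb R$ satisfy $|\phi(X)-\phi(X')|\le w(X\triangle X')$ for all $X,X'$. Then $|\partial_e\E[\phi(\tilde\cA(\cdot))]|\le L$ at $w$, for every $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde\cA(w)=\cA(w+Z)$, where $Z$ has a smooth density supported in $(0,\eta/(2|U|))^U$. Part~1 holds because $Z$ changes the weight of every set by at most $\eta/2$. The output probabilities of $\cA$ are continuous on the open orthant, and those of $\tilde\cA$ are their convolutions with a smooth function of compact support. This gives part~2.

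For $u\ge w$ and $u'=u+\delta\one_e$, we have $\|u|_X-u'|_{X'}\|_1\ge w(X\triangle X')$. Hence $|\E\phi(\cA(u))-\E\phi(\cA(u'))|\le L\delta$. Averaging over $u=w+Z$ gives part~3.
\end{proof}

\subsection{Circuits and Branching Programs}\label{sec:circ}

A \emph{circuit} is a directed acyclic graph in which each gate $g$ produces a nonempty family $\cF_g\subseteq2^U$. The \emph{support} of $g$ is the union of the members of $\cF_g$. There are three kinds of gates.
\begin{itemize}
\itemsep=0pt
\item An \emph{input} produces $\{\emptyset\}$, or $\{\{e\}\}$ for some $e\in U$.
\item A \emph{choice} produces the union of the families of its children.
\item A \emph{product} has children with pairwise disjoint supports. It produces all unions of one set from each child.
\end{itemize}
The feasible family is the one produced by the output gate. The \emph{size} counts gates and wires. The \emph{height} is the largest number of choices on a directed path, and the \emph{fan-in} is the largest number of children of a choice.

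A \emph{branching program} of width $s$ has a set $Q$ of $s$ states and one layer for each element of $U$. Each layer is a set of arcs from $Q$ to $Q$, labeled $0$ or $1$. A path through all layers from a given initial state to a given final state produces the set of elements at which it reads $1$.

We use Courcelle's theorem in the following standard forms. The treewidth of a 3CNF formula is that of its primal graph, which is within a constant factor of that of its incidence graph.

\begin{lemma}\label{lem:courcelle}
Let $G$ have $n$ vertices, and suppose that $\cF=\{X:G\models\varphi(X)\}$ is nonempty. For fixed $k$ and $\varphi$, the following can be computed in polynomial time, where $f$ is computable.
\begin{enumerate}
\itemsep=0pt
\item If $G$ has pathwidth $k$: a branching program for $\cF$ of width $f(k,|\varphi|)$~\cite{Bod,CE}.
\item If $G$ has treewidth $k$, or if $G$ has clique-width $k$ and $\varphi$ is in $\mathsf{MSO}_1$: a circuit for $\cF$ of height $O(\log n)$ and fan-in $f(k,|\varphi|)$~\cite{GKY}.
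\end{enumerate}
The satisfying assignments of a satisfiable 3CNF formula with $n$ variables and treewidth $k$ have a circuit of height $O(\log n)$ and fan-in $2^{O(k)}$~\cite{GKY}.
\end{lemma}

\subsection{Factorization Forests}

\begin{lemma}[\cite{Simon,Kuf}]\label{lem:simon}
Let $S$ be a finite semigroup. Every word over $S$ is the leaf sequence of an ordered tree of height at most $3|S|$ with the following property. Each internal node either has two children, or all its children have the same idempotent value. Here the value of a node is the product of the leaves below it.
\end{lemma}

Such a tree can be found in polynomial time by dynamic programming over the subwords.

\section{Lipschitz Continuous Algorithms on Bounded Pathwidth}\label{sec:pw}

We prove Theorem~\ref{thm:pw} for an arbitrary branching program of width $s$. By Lemma~\ref{lem:courcelle}, this suffices.

\subsection{Definitions}

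For an interval $I$ of layers, let $R_I\subseteq Q\times Q$ be the set of pairs of states joined by a path across $I$. For $(x,y)\in R_I$, let $A_I(x,y)$ be the maximum weight of such a path. Throughout the section, $w'=w+\delta\one_e$. Then $0\le A'_I(x,y)-A_I(x,y)\le\delta$, and the difference is zero unless $e$ belongs to $I$.

Apply Lemma~\ref{lem:simon} to the relations of the individual layers, under composition. This gives a tree of intervals of height at most $d=3\cdot2^{s^2}$. Let $K=\lceil4d/\eps\rceil$. We modify every node that has more than two children, say $I_1,\dots,I_m$, as follows.

Independently of everything else, draw an offset $o$ uniformly modulo $K$. \emph{Cut} between $I_i$ and $I_{i+1}$ for all $i\equiv o\pmod K$ with $1\le i<m$. This groups the children into consecutive \emph{blocks} $J_1,\dots,J_M$ of at most $K$ children each. Arrange the children of each block in a balanced binary tree. If $M\ge2$, make the blocks the children of the node, and call it a \emph{run node}. If $M=1$, identify the node with its only block.

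The resulting tree does not depend on $w$. Its height is at most $H=d(1+\lceil\log_2K\rceil)$, and each internal node is a run node or an ordinary binary node.

The algorithm works top-down. Given an interval $I$ and end states $(x,y)\in R_I$, it chooses the states between consecutive children of $I$, and then recurses independently on the children. At a leaf, it takes an arc from $x$ to $y$, preferring the label $1$. The choices at $I$ use the slack
\[
B=\lambda A_I(x,y),\qquad\text{where }\lambda=\eps/(2sH).
\]

\subsection{Selection along a Line}

For a finite real sequence $g$, let $\var(g)=\sum_t|g(t)-g(t-1)|$, and let $\bar g(t)=\max_{t'\le t}g(t')$ be its running maximum. The following is a discrete form of a standard property of reflection maps.

\begin{lemma}\label{lem:runmax}
We have $\var(\bar g-\bar g')\le\var(g-g')$.
\end{lemma}
\begin{proof}
Put $D=g-g'$ and $\Delta=\bar g-\bar g'$. These sequences agree at the first index. The number $\max(a,b)-\max(a',b')$ always lies between $a-a'$ and $b-b'$, so $\Delta(t)$ lies between $\Delta(t-1)$ and $D(t)$. Therefore
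\begin{align*}
|\Delta(t)-\Delta(t-1)|&=|\Delta(t-1)-D(t)|-|\Delta(t)-D(t)|\\
&\le|D(t)-D(t-1)|+|\Delta(t-1)-D(t-1)|-|\Delta(t)-D(t)|.
\end{align*}
Summing over $t$, the last two terms telescope to a nonpositive number.
\end{proof}

The procedure $\Sel_B(g)$ draws $\theta$ uniformly from $[0,B]$ and returns the least $t$ with $g(t)\ge\max g-\theta$. It loses at most $B$ compared with the maximum.

\begin{lemma}\label{lem:select}
If $0\le B\le B'$ and $B'>0$, then
\[
\TV\bigl(\Sel_B(g),\Sel_{B'}(g')\bigr)\le\bigl(B'-B+\var(g-g')\bigr)/B'.
\]
\end{lemma}
\begin{proof}
Replacing $B$ by $B'$ changes the law of $\theta$ by $(B'-B)/B'$ in total variation, so we may assume $B=B'$. Index the sequences from $1$, and prepend $g(0)=\max g-B$ and $g'(0)=\max g'-B$. Then $\Sel_B(g)$ returns $t$ with probability $(\bar g(t)-\bar g(t-1))/B$, and likewise for $g'$. The distance is thus $\var(\bar g-\bar g')/(2B)$.

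The number $g(0)-g'(0)$ lies between the smallest and largest of the original differences $g(t)-g'(t)$. Hence prepending at most doubles $\var(g-g')$. Now apply Lemma~\ref{lem:runmax}.
\end{proof}

At a binary node with children $I_1,I_2$, we list the feasible middle states $z$ in a fixed order and apply $\Sel_B$ to $g(z)=A_{I_1}(x,z)+A_{I_2}(z,y)$. Here $\var(g-g')\le s\delta$.

\subsection{Run Nodes}

Consider a run node $I$. Its original children and its blocks all have the same relation $R=R\circ R$, which is transitive. Call a state $z$ a \emph{loop} if $(z,z)\in R$. Mutual $R$-relatedness is an equivalence relation on the loops. Fix one \emph{representative} of each class.

A \emph{plan} is a sequence $x=z_0,z_1,\dots,z_M=y$ in which consecutive pairs belong to $R$ and $z_1,\dots,z_{M-1}$ are representatives. Its \emph{value} is $\sum_jA_{J_j}(z_{j-1},z_j)$. When $M=1$, we regard $(x,y)$ as the only plan.

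\begin{lemma}\label{lem:plan}
A plan always exists. In expectation over the offset, the best plan has value at least $(1-2/K)A_I(x,y)$.
\end{lemma}
\begin{proof}
Take an optimal path, and let $q_0,\dots,q_m$ be its states at the boundaries of $I_1,\dots,I_m$. Consider a cut between $I_i$ and $I_{i+1}$. Since $(q_{i-1},q_{i+1})\in R=R^{s+2}$, there is an $R$-walk from $q_{i-1}$ to $q_{i+1}$ in which some inner state $z$ repeats. By transitivity, $z$ is a loop and $(q_{i-1},z),(z,q_{i+1})\in R$. The same holds for the representative of $z$. We can therefore reroute the path through this representative, changing it only inside $I_i$ and $I_{i+1}$.

As $K\ge2$, the reroutings for different cuts involve disjoint pairs of children. Performing all of them gives a plan. Weights are nonnegative, so we lose at most the original weight of the path in the children adjacent to a cut. Each child is adjacent to a cut with probability at most $2/K$.
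\end{proof}

The relation $R$ is a partial order on the representatives. Hence $z_1,\dots,z_{M-1}$ consists of $c\le s$ constant stretches with distinct values $y_1,\dots,y_c$. We call this list of values the \emph{pattern} of the plan. Let the $i$-th stretch begin at index $t_i$. For a feasible pattern, every choice $1=t_1<t_2<\dots<t_c\le M-1$ gives a plan. Up to a term independent of the $t_i$, its value is $\sum_{i=2}^c\psi_i(t_i)$, where
\[
\psi_i(t)=\sum_{j<t}A_{J_j}(y_{i-1},y_{i-1})+A_{J_t}(y_{i-1},y_i)-\sum_{j\le t}A_{J_j}(y_i,y_i).
\]
Set $g_c=\psi_c$. For $2\le i<c$ and $2\le t\le M-1-(c-i)$, set
\[
g_i(t)=\psi_i(t)+\max_{t'>t}g_{i+1}(t').
\]

We first choose a pattern by applying $\Sel_B$ to the feasible patterns in a fixed order, each scored by the value of its best plan. Then, for $i=2,\dots,c$, we choose $t_i$ by applying $\Sel_B$ to $g_i$ restricted to $t>t_{i-1}$. There are at most $s$ calls, and each lowers the value of the best completion by at most $B$. The chosen plan is therefore within $sB$ of the best plan.

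\begin{lemma}\label{lem:node}
There is a number $\sigma$ depending only on $s$ such that, at every internal node with $A'_I(x,y)>0$, the choices for $w$ and $w'$ have total variation distance at most $\sigma\delta/(\lambda A'_I(x,y))$.
\end{lemma}
\begin{proof}
We have $0\le B'-B\le\delta$. By Lemma~\ref{lem:select}, it suffices to bound $\var(g-g')/\delta$ by a function of $s$ in each call, given that the earlier calls agree. We have already done so for binary nodes. For the choice of a pattern, the number of options depends only on $s$, and each score increases by at most $\delta$.

Let $J_j$ be the block containing $e$, if there is one. The sequence $\psi_i-\psi'_i$ vanishes before $j$, is constant after $j$, and is bounded by $\delta$ in absolute value. Its variation is thus at most $3\delta$. Lemma~\ref{lem:runmax}, applied to the reversed sequences, now gives $\var(g_i-g'_i)\le3(c-i+1)\delta$ by downward induction on $i$. Restricting to an interval does not increase the variation.
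\end{proof}

\subsection{Putting Together}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
A binary node loses a fraction at most $\lambda$ of $A_I(x,y)$. By Lemma~\ref{lem:plan}, cutting a node into blocks and choosing a plan loses a fraction at most $2/K+s\lambda$ in expectation. The choices at a node depend only on exact values $A_J$, so they are independent of the offsets drawn below it. Induction on the original factorization tree gives the approximation ratio $1-2d/K-sH\lambda\ge1-\eps$.

For the Lipschitz bound, fix all offsets. At a node $I$, every possible output has weight at most $A'_I(x,y)$ under both $w$ and $w'$. By Lemma~\ref{lem:node} and~\eqref{eq:mix}, differing choices at $I$ contribute at most $2\sigma\delta/\lambda$ to the earth mover's distance. They contribute nothing if $A'_I(x,y)=0$. When the choices agree, only the child containing $e$ is affected. A leaf contributes at most $\delta$. The Lipschitz constant is therefore at most
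\[
1+2\sigma H/\lambda=1+4s\sigma H^2/\eps,
\]
and $H\le f(s)\log(2/\eps)$. All values $A_I$ and all scores are computable in polynomial time.
\end{proof}

\section{Lower Bound on Trees}\label{sec:tree}

\subsection{Definitions}

Fix an integer $K\ge3$, let $r=4^K$, and consider the complete $2r$-ary tree of depth $r$. Given a set $S$ of non-root nodes, call a node \emph{free} if neither it nor any of its ancestors belongs to $S$. Call $S$ a \emph{selection} if every member of $S$ has a free parent and every free internal node has exactly one child in $S$.

The feasible solutions are the sets $X(S)$ of non-free leaves, where $S$ is a selection. Every free node has a free leaf below it, so $X(S)$ determines $S$. Attach a path with two new vertices to the root. The root is then the non-leaf neighbor of the only vertex of degree two, and the ancestor relation is definable in \MSOt. Thus one formula $\varphi$, independent of $K$, defines the feasible solutions.

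Let $\gamma=256\eps\le1/2$. Split the children of each internal node into $r$ pairs of \emph{twins} $c,\bar c$. For each pair, independently draw $\zeta\in(-\gamma,\gamma)$ with density proportional to $(\gamma^2-\zeta^2)^K$, and set $\zeta_c=\zeta$ and $\zeta_{\bar c}=-\zeta$. Define $W_{\mathrm{root}}=1$ and, for a child $c$ of $v$,
\[
\omega_c=\frac{W_v}{2r},\qquad W_c=\omega_c(1+\zeta_c).
\]
Each leaf $\ell$ gets weight $w_\ell=W_\ell$, and all other vertices get weight zero. Then $W_v$ is the total weight below $v$.

A child carries at most a fraction $3/(4r)$ of the weight of its parent. Since $(1-3/(4r))^r\ge1/4$, for every selection
\begin{equation}\label{eq:free}
\text{the free leaves below a free node $v$ weigh at least $W_v/4$.}
\end{equation}

Let $\theta=1-1/(2r)$, and let $u_j$ be the sum of $W_v$ over the free nodes of depth $j$. Then $u_0=1$ and $u_{j+1}=\theta u_j-\sum_c\omega_c\zeta_c$, where the sum is over the nodes $c\in S$ of depth $j+1$. Hence
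\begin{equation}\label{eq:gamma}
w(X(S))=1-u_r=1-\theta^r+\Gamma(S),\qquad \Gamma(S)=\sum_{c\in S}\theta^{\,r-\mathrm{depth}(c)}\,\omega_c\zeta_c .
\end{equation}
All powers of $\theta$ appearing here lie in $[1/2,1]$.

Given an $L$-Lipschitz $(1\pm\eps)$-approximation, apply Lemma~\ref{lem:smooth} with $\eta=\eps$. Let $\tilde S$ be the selection returned by the smoothed algorithm, and let $P_c(w)=\Pr[c\in\tilde S]$.

\subsection{Accuracy and Stability}

\begin{lemma}\label{lem:treeacc}
We have $|\E\,\Gamma(\tilde S)|\ge\gamma/128$, where the expectation includes the random weights.
\end{lemma}
\begin{proof}
Consider maximization; minimization is symmetric. Integrating the density over $\gamma/2\le|\zeta|\le3\gamma/4$ shows that
\[
\Pr[|\zeta|\ge\gamma/2]\ge\tfrac14(7/16)^K\ge1/r .
\]
The largest $\zeta_c$ among the children of a node is therefore at least $\gamma/2$ with probability at least $1/2$. It is always nonnegative, so its expectation is at least $\gamma/4$.

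Select this child at every free node, from the top down. The weight of a node and whether it is free are independent of the variables of its children. Also, $u_j\ge1/4$ by~\eqref{eq:free}. So this selection has
\[
\E\,\Gamma\ge r\cdot\frac12\cdot\frac1{2r}\cdot\frac14\cdot\frac\gamma4=\frac\gamma{64}.
\]
Since $\opt\le1$, the smoothed algorithm is within $2\eps=\gamma/128$ of the optimum. The claim follows from~\eqref{eq:gamma}.
\end{proof}

For a leaf $\ell$, let $N(\ell)$ consist of $\ell$, its non-root ancestors, and the twins of all these nodes.

\begin{lemma}\label{lem:treeinf}
For every outcome of the weights and every leaf $\ell$, we have $\sum_{c\in N(\ell)}\omega_c|\partial_\ell P_c|\le32L$.
\end{lemma}
\begin{proof}
Let $\phi(S)=\sum_{c\in N(\ell)\cap S}\pm\omega_c$, where each sign is that of $\partial_\ell P_c$ at the given weights. Suppose that $\phi(S)\ne\phi(S')$. Take a highest node $c\in N(\ell)$ on which $S$ and $S'$ differ, say $c\in S\setminus S'$.

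No proper ancestor of $c$ is in $S$. By the choice of $c$, none is in $S'$ either, so $c$ is free for $S'$. By~\eqref{eq:free}, the sets $X(S)$ and $X(S')$ differ in weight at least $W_c/4\ge\omega_c/8$.

On the other hand, $N(\ell)$ has two nodes per level, and their values $\omega$ at least halve from each level to the next. Thus $|\phi(S)-\phi(S')|\le4\omega_c$. Apply part~3 of Lemma~\ref{lem:smooth} to $\phi/32$.
\end{proof}

\subsection{Putting Together}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For a smooth function $F$, integration by parts gives
\[
\E[\zeta F(\zeta)]=\E\Bigl[\frac{\gamma^2-\zeta^2}{2K+2}\,\frac{dF}{d\zeta}\Bigr].
\]
Consider twins $c,\bar c$ with variable $\zeta$. Their contribution to $\E\,\Gamma(\tilde S)$ is a power of $\theta$ times $\E[\omega_c\,\zeta\,(P_c-P_{\bar c})]$, and $\omega_c$ does not depend on $\zeta$. Moreover, $|\partial w_\ell/\partial\zeta|\le2w_\ell$ if $\ell$ lies below $c$ or $\bar c$, and the derivative vanishes for all other leaves. We integrate by parts, apply the chain rule, and regroup by leaves:
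\[
|\E\,\Gamma(\tilde S)|\le\frac{\gamma^2}{2K+2}\,\E\Bigl[\sum_\ell2w_\ell\sum_{c\in N(\ell)}\omega_c|\partial_\ell P_c|\Bigr]\le\frac{32\gamma^2L}{K+1}.
\]
The last step uses Lemma~\ref{lem:treeinf} and $\sum_\ell w_\ell=1$. Lemma~\ref{lem:treeacc} now gives $L\ge(K+1)/(2^{20}\eps)$. The tree has $O((2r)^r)$ vertices, so we can take $K=\Omega(\log\log n)$.
\end{proof}

\section{Lipschitz Continuous Algorithms for Circuits}\label{sec:dp}

\subsection{Definitions}

Fix a circuit of height $h$ and fan-in $p$. Let $\beta=4\eps^{-1}h\ln p$ for maximization, and let $\beta=-4\eps^{-1}h\ln p$ for minimization. Note that $|\beta|>2$. Put $\kappa=p^{h/|\beta|}=e^{\eps/4}$.

We compute a smoothed value $F_g$ for each gate, from the bottom up. At an input, it is the weight of the set produced. At a product, it is the sum of the values of the children. At a choice whose children have values $F_i$, define
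\[
F_g=\Bigl(\sum_iF_i^\beta\Bigr)^{1/\beta},\qquad \pi_i=(F_i/F_g)^\beta .
\]
If $\beta<0$ and some $F_i$ is zero, set $F_g=0$. Whenever $F_g=0$, let $\pi$ be concentrated on the first child of value zero.

The algorithm samples a solution from the top down. At a choice, it moves to child $i$ with probability $\pi_i$. At a product, it samples from all children independently. Let $C_g$ be the expected weight of the set sampled from $g$.

\subsection{Approximation and Lipschitz Continuity}

\begin{lemma}\label{lem:dpapx}
We have $\kappa^{-1}F_g\le C_g\le\kappa F_g$, and the algorithm is a $(1\pm\eps)$-approximation.
\end{lemma}
\begin{proof}
At a choice with $F_g>0$, draw $i$ from $\pi$. Then $\E[F_i]=F_g\,\E[\pi_i^{1/\beta}]$. Since $\E[1/\pi_i]\le p$, Jensen's inequality shows that $\E[\pi_i^{1/\beta}]$ lies between $p^{-1/|\beta|}$ and $p^{1/|\beta|}$. The first claim follows by induction.

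Also by induction, $F_g$ is at least the optimum of $\cF_g$ when $\beta>0$, and at most the optimum when $\beta<0$. Finally, $1-\eps\le\kappa^{-1}$ and $\kappa\le1+\eps$.
\end{proof}

\begin{lemma}\label{lem:dplip}
The algorithm has Lipschitz constant at most $1+|\beta|\kappa^3\sqrt h=O(\eps^{-1}h^{3/2}\log p)$.
\end{lemma}
\begin{proof}
Let $\EM_g$ refer to the algorithm started at $g$. We first observe that $\EM_g(w,w')\to0$ as $w'\to w$, for every $w\ge0$. Indeed, $F_g$ is continuous. If $F_g(w)=0$, both expected output weights tend to zero by Lemma~\ref{lem:dpapx}. Otherwise the probabilities at $g$ are continuous at $w$, and we use induction and~\eqref{eq:mix}. It therefore suffices to bound
\[
L_g=\limsup_{\delta\downarrow0}\EM_g(w,w+\delta\one_e)/\delta
\]
for strictly positive $w$. For such $w$, a gate with $F_g=0$ has value zero for all weights and returns $\emptyset$, so we may ignore these gates.

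Write $M_g=\partial_eF_g$. At a choice,
\[
M_g=\sum_i\pi_i^{1-1/\beta}M_i,\qquad F_i\,\partial_e\pi_i=\beta\pi_i\bigl(M_i-\pi_i^{1/\beta}M_g\bigr).
\]
By~\eqref{eq:mix} and Lemma~\ref{lem:dpapx},
\begin{equation}\label{eq:rec}
L_g\le\sum_i\pi_i\Bigl(L_i+|\beta|\kappa\,\bigl|M_i-\pi_i^{1/\beta}M_g\bigr|\Bigr).
\end{equation}
At a product, at most one child has $e$ in its support. For that child $i$, we have $M_g=M_i$ and $L_g\le L_i$. At the input $\{\{e\}\}$, we have $M_g=L_g=1$. If the support of $g$ omits $e$, then $M_g=L_g=0$.

Now walk down from the output gate. At a choice, follow $\pi$. At a product, follow the child whose support contains $e$. Stop at an input, or as soon as the support omits $e$. Let $M_t$ be the value of $M$ after $t$ choices, and let $P_t$ be the product of the probabilities of these choices. Keep both constant after the walk stops.

The formula for $M_g$ says that $Z_t=M_tP_t^{-1/\beta}$ is a martingale. Unrolling~\eqref{eq:rec} gives
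\[
L_{\mathrm{output}}\le1+|\beta|\kappa\sum_{t=1}^h\E\bigl[P_t^{1/\beta}\,|Z_t-Z_{t-1}|\bigr].
\]
There are at most $p^h$ walks, so $\E[1/P_t]\le p^h$. Jensen's inequality gives $\E[P_t^{\pm2/\beta}]\le\kappa^2$. Since $M_h\in\{0,1\}$, orthogonality of martingale increments yields
\[
\sum_t\E(Z_t-Z_{t-1})^2\le\E Z_h^2\le\kappa^2 .
\]
By the Cauchy--Schwarz inequality, the sum in the bound on $L_{\mathrm{output}}$ is at most $\kappa^2\sqrt h$.
\end{proof}

\subsection{Putting Together}

For circuits of large height, we use the depth reduction of Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR} in the following form.

\begin{lemma}\label{lem:balance}
A circuit of size $N$ can be converted in polynomial time into a circuit for the same family with height $O(\log N)$ and fan-in $O(N)$.
\end{lemma}
\begin{proof}
We may assume that gates have at most two children and that all gates with empty support are inputs. A \emph{parse tree} expands one child of each choice and all children of each product. Disjointness of supports prevents a gate with nonempty support from occurring twice, so parse trees have $O(N)$ nodes. A \emph{context} is a parse tree with one unexpanded node, its \emph{hole}, which we do not count in its size.

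For $j=0,1,\dots,O(\log N)$, we build gates $T_j[g]$ and $K_j[g,g']$. The gate $T_j[g]$ produces only sets produced by parse trees rooted at $g$, and it produces all those coming from trees of size at most $2^j$. The gate $K_j[g,g']$ does the same for contexts with root $g$ and hole $g'$. The case $j=0$ is immediate, and level $j+1$ includes level $j$.

In a parse tree of size $m\ge2$, remove a lowest node whose subtree has more than $m/2$ nodes. This leaves one context and at most two trees, each of size at most $m/2$. In a context of size $m\ge2$, remove the lowest such node on the path to the hole. This leaves two contexts of size at most $m/2$ and at most one tree of size at most $m$.

Hence $T_{j+1}[g]$ is a choice among $O(N)$ products of level-$j$ gates. Similarly, $K_{j+1}[g,g']$ is a choice among $O(N)$ products of level-$j$ gates and at most one gate $T_{j+1}$. The factors have disjoint supports, because any members of them combine into a valid parse tree or context. Gates with empty families are omitted.
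\end{proof}

Lemmas~\ref{lem:dpapx} and~\ref{lem:dplip} prove the upper bound of Theorem~\ref{thm:height}. Combining it with Lemma~\ref{lem:balance} gives the upper bound of Theorem~\ref{thm:size}, and combining it with Lemma~\ref{lem:courcelle} gives that of Theorem~\ref{thm:ones}.

\section{Lower Bounds for Circuits and Max Ones}\label{sec:lb}

\subsection{Definitions}

Fix positive integers $h$ and $m$ with $2^m\ge2h$. Consider the complete $2h$-ary tree of depth $h$, with leaf set $\Lambda$. Let $n_v$ be the number of leaves below $v$. A solution is specified by a vector $b_v\in\{\pm1\}^m$ for each internal node $v$. The solution $X(b)$ has two parts.

\paragraph{Code elements.}
These keep different solutions far apart. Identify $b_v$, through its bits, with an element of $\mathbb F_{2^m}$, and fix distinct $\alpha_1,\dots,\alpha_{2h}$ in this field. Give the root the symbol $a_{\mathrm{root}}=0$, and give the $j$-th child of $v$ the symbol $a_v+\alpha_jb_v$.

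Fix a binary linear code of dimension $m$, length $m_1=O(m)$ and relative distance at least $1/4$, which exists by the Gilbert--Varshamov bound. Each leaf $\ell$ has two elements per code position, and the corresponding bit of the encoding of $a_\ell$ determines which of the two belongs to $X(b)$. Each such element has weight $\mu/m_1$, where
\[
\mu=mh/(5\eps).
\]
Every leaf thus contributes exactly $\mu$, and two different symbols at a leaf give sets whose symmetric difference has weight at least $\mu/2$.

If $(a_v,b_v)\ne(a'_v,b'_v)$, then at most one child of $v$ has the same symbol under $b$ and $b'$. Since $(1-1/(2h))^h\ge1/2$, we obtain
\begin{equation}\label{eq:dist}
b_v\ne b'_v\quad\Longrightarrow\quad w\bigl(X(b)\triangle X(b')\bigr)\ge n_v\mu/4 .
\end{equation}
In particular, $X(b)$ determines $b$.

\paragraph{Counter elements.}
These make each $b_v$ respond to the weights. Let $\chi_v(\ell)$ be $+1$ if $\ell$ lies below one of the first $h$ children of $v$, $-1$ if it lies below one of the others, and $0$ otherwise. The functions $\chi_v$ on $\Lambda$ are orthogonal, and $\sum_\ell\chi_v(\ell)^2=n_v$. Draw independent standard Gaussians $\xi_{v,i}$ for the internal nodes $v$ and $i\in[m]$. Put
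\[
S_{\ell,i}=\sum_v\chi_v(\ell)\,b_{v,i},\qquad y_{\ell,i}=\sum_v\chi_v(\ell)\,\xi_{v,i},\qquad K=\lceil4\sqrt h\rceil\le5\sqrt h .
\]
For each $\ell$, each $i$, and each integer $t$ with $-K<t\le K$, there are two elements. The first has weight $\max(y_{\ell,i},0)$ and belongs to $X(b)$ exactly when $S_{\ell,i}\ge t$. The second has weight $\max(-y_{\ell,i},0)$ and belongs to $X(b)$ otherwise.

Write $[S]$ for $S$ clipped to $[-K,K]$, and write $\avg$ for the average over all pairs $(\ell,i)$. Summing over $t$ gives
\begin{equation}\label{eq:obj}
\frac{w(X(b))}{m|\Lambda|}=\frac\mu m+K\avg|y|+\avg\bigl(y\,[S]\bigr).
\end{equation}
Without clipping, the last term would be
\[
\Gamma(b)=\avg(yS)=\frac1{m|\Lambda|}\sum_{v,i}n_v\,\xi_{v,i}\,b_{v,i}.
\]

Given an $L$-Lipschitz $(1\pm\eps)$-approximation with $\eps\le\eps_0$, apply Lemma~\ref{lem:smooth} with $\eta=1/100$. Let $\tilde b$ describe the output of the smoothed algorithm.

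\subsection{Accuracy and Stability}

\begin{lemma}\label{lem:lbacc}
We have $|\E\,\Gamma(\tilde b)|\ge h/3$.
\end{lemma}
\begin{proof}
Fix any $b$ and $i$. For a uniformly random leaf, $S_{\ell,i}$ is a sum of $h$ independent uniform signs. Hence $\avg S^4\le3h^2$. Since $|S-[S]|\le S^2/(4K)$, the Cauchy--Schwarz inequality gives
\[
\bigl|\avg(y\,[S])-\Gamma(b)\bigr|\le\frac{\sqrt3\,h}{4K}\,(\avg y^2)^{1/2}.
\]
The right side does not depend on $b$. Each $y_{\ell,i}$ has variance $h$, so its expectation is at most $0.11h$.

Consider maximization; minimization is symmetric. As $\sum_vn_v=h|\Lambda|$, the choice $b=\operatorname{sign}\xi$ has $\E\,\Gamma=\sqrt{2/\pi}\,h\ge0.79h$. By~\eqref{eq:obj}, the expected optimum divided by $m|\Lambda|$ is at most
\[
\mu/m+2K\sqrt h\le h/(5\eps)+10h .
\]
Comparing the algorithm with this choice of $b$, we obtain
\[
\E\,\Gamma(\tilde b)\ge0.79h-2\cdot0.11h-0.2h-10\eps h-\eta\ge h/3.\qedhere
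\]
\end{proof}

\begin{lemma}\label{lem:lbmain}
We have $L\ge mh^{3/2}/(2400\,\eps)$.
\end{lemma}
\begin{proof}
For each pair $(\ell,i)$, define
\[
\phi_{\ell,i}(b)=\sum_v\chi_v(\ell)\,n_v\,b_{v,i}.
\]
Suppose that $\phi_{\ell,i}(b)\ne\phi_{\ell,i}(b')$, and let $v$ be the highest ancestor of $\ell$ with $b_{v,i}\ne b'_{v,i}$. The numbers $n_v$ at least halve along the path to $\ell$, so $|\phi_{\ell,i}(b)-\phi_{\ell,i}(b')|\le4n_v$. By~\eqref{eq:dist}, part~3 of Lemma~\ref{lem:smooth} applies to $\mu\phi_{\ell,i}/16$.

Let $\E_0$ denote expectation over the algorithm only, and regard the weights as functions of $y$. Where $y_{\ell,i}\ne0$, changing $y_{\ell,i}$ changes exactly $2K$ weights, each at unit speed. Hence, almost surely,
\begin{equation}\label{eq:inf}
\Bigl|\frac{\partial}{\partial y_{\ell,i}}\E_0[\phi_{\ell,i}(\tilde b)]\Bigr|\le\frac{32KL}{\mu}.
\end{equation}
The function $\E_0[\tilde b_{v,i}]$ is bounded and Lipschitz in $\xi$. Gaussian integration by parts and the chain rule give
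\[
\E[\xi_{v,i}\tilde b_{v,i}]=\sum_\ell\chi_v(\ell)\,\E\Bigl[\frac{\partial}{\partial y_{\ell,i}}\E_0[\tilde b_{v,i}]\Bigr].
\]
Multiply by $n_v/(m|\Lambda|)$ and sum over $v$ and $i$. The left side becomes $\E\,\Gamma(\tilde b)$. The right side becomes the average over $(\ell,i)$ of the expected derivative in~\eqref{eq:inf}. By Lemma~\ref{lem:lbacc},
\[
\frac h3\le\frac{32KL}{\mu}\le\frac{800\,\eps L}{m\sqrt h}.\qedhere
\]
\end{proof}

\subsection{Putting Together}

Define the \emph{register} of a node $u$ to be its symbol $a_u$ together with the $m$ partial sums $\sum_v\chi_v(u)b_{v,i}$ over its proper ancestors $v$. Here $\chi_v(u)$ is the common value of $\chi_v$ on the leaves below $u$. The register of $u$ and the vector $b_u$ determine the registers of the children of $u$. The register of a leaf determines which of its elements belong to $X(b)$.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:height} and~\ref{thm:size}]
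Use one gate for each node and each possible register. At an internal node $u$, the gate is a choice over $b_u$ of a product over the children of $u$. At a leaf, it is a product of inputs. This circuit has height $h$, fan-in $2^m$ and size $2^{O((h+m)\log2h)}$. For Theorem~\ref{thm:height}, apply Lemma~\ref{lem:lbmain} with $m=\lfloor\log_2p\rfloor$. For Theorem~\ref{thm:size}, apply it with $m=h=\Theta(\log N/\log\log N)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ones}]
Introduce Boolean variables for the vectors $b_u$, for the $O(m\log h)$ bits of each register, and for the elements. Each register bit of a child is computed from the variables of its parent by a Boolean circuit with $O(m+\log h)$ gates. The same holds for each element of a leaf, given the register of that leaf. Encode these circuits by 3CNF clauses with one variable per gate, and fix the register of the root. The satisfying assignments correspond exactly to the choices of $b$.

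For each tree edge, take a bag containing the registers and vectors $b_u$ of its two ends. Connect these bags along the tree, and attach one further bag for each Boolean circuit. This gives treewidth $O(m\log h)$. The formula has $(2h)^hm^2h^{O(1)}$ variables and clauses.

Let $h$ be the largest integer with $(2h)^h\le\sqrt n$, so that $h=\Theta(\log n/\log\log n)$. Let $m=\lfloor ck/\log h\rfloor$ for a small constant $c>0$. The assumptions on $k$ ensure that $2^m\ge2h$, that the treewidth is at most $k$, and that there are at most $n$ variables.

Give weight zero to all variables other than the elements. Restricting the output of an algorithm to the elements preserves its approximation ratio and does not increase its Lipschitz constant. Lemma~\ref{lem:lbmain} gives the claimed bound.
\end{proof}

\section{Minor-Closed Classes}\label{sec:tri}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
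Part~1 is Theorem~\ref{thm:pw}. The upper bound in part~2 follows from Theorem~\ref{thm:height} and Lemma~\ref{lem:courcelle}. A minor-closed class of unbounded pathwidth contains every tree~\cite{RS1}, so Theorem~\ref{thm:tree} gives the lower bound.

A minor-closed class of unbounded treewidth contains every planar graph~\cite{RS5}. Take the formula constructed for Theorem~\ref{thm:ones} with $k=\lfloor n^{1/5}\rfloor$. Lichtenstein's crossover gadget~\cite{Lich} turns it into a CNF formula of polynomial size with a planar incidence graph, whose satisfying assignments project exactly onto the original ones. In this graph, subdivide the edges of negative occurrences. Then attach two leaves to each variable vertex and three leaves to each clause vertex. One fixed \MSOt{} formula now expresses that $X$ is the set of true variables of a satisfying assignment. Giving weight zero to all new vertices transfers the lower bound $n^{\Omega(1)}$ to a planar graph with $n^{O(1)}$ vertices. This proves part~3.

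All results used for parts~2 and~3 hold for minimization as well.
\end{proof}

\end{document}
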